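\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Payne--P\'olya--Weinberger inequality on the sphere]{The Payne--P\'olya--Weinberger inequality for simply connected domains of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among simply connected domains of $\mathbb S^2$ with a given first Dirichlet eigenvalue, whatever their size, the spherical cap is the only one that maximizes the second eigenvalue. The inequality extends to simply connected surfaces of curvature at most $1$, and it fails for spherical annuli.
\end{abstract}

\maketitle

\section{Introduction}

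Fix the first Dirichlet eigenvalue $\lambda_1$ of a domain of the sphere. Is the second eigenvalue $\lambda_2$ largest when the domain is a cap? Ashbaugh and Benguria proved this for domains contained in a hemisphere, and asked whether that restriction can be removed. We remove it for all simply connected domains of $\mathbb S^2$.

\begin{thm}\label{main}
Let $\Omega\subset\mathbb S^2$ be a simply connected domain with smooth, non-empty boundary, and let $B$ be a cap with $\lambda_1(B)=\lambda_1(\Omega)$. Then
\begin{equation}\label{ppw}
\lambda_2(\Omega)\leq\lambda_2(B).
\end{equation}
Moreover, if $\Omega^\star$ is a cap with the same area as $\Omega$, then
\begin{equation}\label{ratio}
\frac{\lambda_2(\Omega)}{\lambda_1(\Omega)}\leq\frac{\lambda_2(\Omega^\star)}{\lambda_1(\Omega^\star)}.
\end{equation}
In each inequality, equality holds if and only if $\Omega$ is a cap.
\end{thm}

{\bf History of the problem.} Payne, P\'olya and Weinberger \cite{PPW} conjectured in 1956 that the disk maximizes $\lambda_2/\lambda_1$ among plane domains. Ashbaugh and Benguria \cite{AB92} proved this in every dimension. In a curved space the ratio depends on the scale, and the stronger form of the statement is \eqref{ppw}. It was proved in hyperbolic space by Benguria and Linde \cite{BL}. Edelen \cite{Ed} obtained a version for variable curvature, with an extra factor that depends on two-sided curvature bounds. For recent refinements in Euclidean space see \cite{LTZ}.

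On $\mathbb S^n$, inequalities \eqref{ppw} and \eqref{ratio} were proved in \cite{AB01} for domains contained in a hemisphere. That paper also discusses weaker conditions on the position of the domain, which still limit it to half of the volume of the sphere. In its introduction the authors ask whether the hemisphere condition can be dropped, and report that they have no counterexample. The question is raised again in \cite[\S3.3]{Ash}. We know of no earlier result of this type in which the comparison cap is larger than a hemisphere.

The Neumann analogue met the same obstacle. For simply connected domains of $\mathbb S^2$, Bandle \cite{Ba72} reached half of the total area, and Langford and Laugesen \cite{LL} reached $94\%$. Provenzano and Savo \cite{PS} then removed the restriction on the area by a reduction to level lines. Reductions of this kind have since been applied to other Neumann, Robin and Aharonov--Bohm eigenvalues \cite{MPS,HLWZ,LLZ,WW}. Here we bring the idea to the Dirichlet problem.

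\smallskip

One may ask whether the topological hypothesis in Theorem \ref{main} is needed. A single additional boundary component is enough to destroy \eqref{ppw}.

\begin{thm}\label{counter}
Let $B$ be a cap whose radius $r_*$ satisfies $(\lambda_2(B)-\lambda_1(B))\sin^2r_*<1$. There are $c>0$ and smooth annuli $\Omega_\delta$, converging to $B$ in measure as $\delta\to0$, such that
$$
\lambda_2(\Omega_\delta)\geq\lambda_2(B_\delta)+\frac{c}{|\log\delta|}
$$
for small $\delta$, where $B_\delta$ is a cap with $\lambda_1(B_\delta)=\lambda_1(\Omega_\delta)$.
\end{thm}

The hemisphere has $\lambda_2=6$, so the hypothesis holds whenever $r_*>\pi/2$ and $\sin^2r_*\leq1/6$. The construction adapts the small-hole mechanism of Bucur, Laugesen, Martinet and Nahon \cite{BLMN} for the Neumann problem.

\subsection{Sketch of the proof of Theorem \ref{main}}
Let $u$ be the ground state of $\Omega$, and let $\kappa=\lambda_2(B)/\lambda_1(B)$.

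\smallskip

{\it Step 1.} We parametrize each level line of $u$ by the flux of $\nabla u$, normalized to be an angle $\vartheta$. Functions that wind once in $\vartheta$ lead to a one-dimensional problem, which we write as a Riccati equation for a function $D$ of the level line. The geometry enters through one coefficient $G$, which the isoperimetric inequality bounds from below.

\smallskip

{\it Step 2.} If $\Omega$ is not a cap, we construct a supersolution $D$ of this equation which, near $\bd\Omega$, lies strictly below the behaviour prescribed by the Dirichlet condition. It is given by an explicit formula in terms of the solution on $B$.

\smallskip

{\it Step 3.} We solve the Beltrami equation that stretches by the factor $D$ across the level lines. Its solutions $\Phi$ give test functions $u^\kappa\Phi$. A Fourier expansion in $\vartheta$ produces a two-dimensional space on which the Rayleigh quotient is less than $\lambda_2(B)$.

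\smallskip

The ambient sphere is used only through the isoperimetric inequality, so we obtain more.

\begin{thm}\label{surfaces}
Let $\Omega$ be a compact, simply connected Riemannian surface with smooth, non-empty boundary and Gaussian curvature at most $1$. Let $B\subset\mathbb S^2$ be a cap with $\lambda_1(B)=\lambda_1(\Omega)$. Then $\lambda_2(\Omega)\leq\lambda_2(B)$. If the metric is real analytic in the interior, equality holds only when $\Omega$ is isometric to $B$.
\end{thm}

No lower bound on the curvature and no bound on the area are assumed.

\subsection{Final remarks}
Three ideas come from \cite{PS}, which builds in turn on \cite{CLPS}. The second eigenvalue is treated as the bottom of a one-dimensional problem with flux one along level lines. The profile of the test function is adapted to the domain instead of being transplanted from the cap. The comparison with the cap is made through a Riccati equation and the isoperimetric inequality.

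Two points require new arguments. First, we must use the level lines of $u$ in place of those of a Green function. They may be disconnected, and $\vartheta$ is not a conjugate harmonic function; the Beltrami equation deals with this. Second, the monotonicity lemma of \cite{PS} rests on a bound for the Riccati variable, and that variable is unbounded under Dirichlet conditions. The supersolution of Step 2 replaces that lemma. No center of mass argument is needed.

By exhaustion, \eqref{ppw} holds for every simply connected domain of $\mathbb S^2$ whose complement has more than one point. We do not treat $\mathbb S^n$ for $n\geq3$, and we do not decide whether the weaker inequality \eqref{ratio} holds for all multiply connected domains.

\smallskip

{\bf Organization of the paper.} Section \ref{sec:pre} contains preliminaries, and Section \ref{sec:radial} sets up the one-dimensional problem. In Section \ref{sec:main} we deduce Theorems \ref{main} and \ref{surfaces} from three statements, which are proved in Sections \ref{sec:cap}, \ref{sec:weight} and \ref{sec:test}. Section \ref{sec:counter} is devoted to Theorem \ref{counter}.

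\section{Preliminaries: caps, level lines, and the Beltrami equation}\label{sec:pre}

Until the end of Section \ref{sec:test}, unless otherwise stated, $\Omega$ is a surface as in Theorem \ref{surfaces} whose metric is real analytic in the interior. We fix an orientation, and write $dv$ and $dl$ for area and length. Let $u>0$ be a first Dirichlet eigenfunction, so that $-\operatorname{div}\nabla u=\lambda u$.

\subsection{Spherical caps}
The first eigenvalue of a cap decreases continuously from $+\infty$ to $0$ as the radius runs through $(0,\pi)$. Let $B$ be the cap with $\lambda_1(B)=\lambda$, and let $r_*$ be its radius. We set
$$
\Lambda=\lambda_2(B),\qquad \kappa=\Lambda/\lambda,\qquad \eps=1/\kappa\in(0,1).
$$
By strict domain monotonicity, $\Lambda>\lambda_2(\mathbb S^2)=2$.

In polar coordinates $(r,\theta)$ the ground state of $B$ is a function $z(r)$. The eigenspace of $\Lambda$ is spanned by $w(r)e^{\pm i\theta}$ (see \cite[Lemma 3.1]{AB01}), where $z,w>0$ on $(0,r_*)$ and
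\begin{equation}\label{zw}
z''+\cot r\,z'+\lambda z=0,\qquad w''+\cot r\,w'+\Big(\Lambda-\frac1{\sin^2r}\Big)w=0.
\end{equation}
Indeed, the derivative of the second radial eigenfunction solves an equation of the second type and has a zero in $(0,r_*)$, so the second radial eigenvalue is strictly larger than $\Lambda$. Both $z$ and $w$ have a simple zero at $r_*$.

We use the isoperimetric inequality of Bol \cite{Bol} (see also \cite{Ba80,CF}). If $U$ is a smooth topological disk of curvature at most $1$, then
\begin{equation}\label{bol}
|\bd U|^2\geq|U|(4\pi-|U|),
\end{equation}
with equality only if $U$ is isometric to a cap.

\subsection{Level lines of the ground state}

\begin{lem}\label{levels}
The function $u$ has finitely many critical points. If $s>0$ is a regular value, every component of $\{u>s\}$ is a smooth topological disk.
\end{lem}

\begin{proof}
By Hopf's lemma the critical set is a compact subset of the interior. At a critical point the Hessian is not zero, since its trace is $-\lambda u$. Hence, locally, the critical set is contained in an analytic arc, and it is either discrete or the whole arc. It therefore consists of finitely many points and closed curves. A closed curve of critical points would bound a disk $V$ with $\lambda\int_Vu=0$, which is impossible.

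If a component $U$ of $\{u>s\}$ had a hole $V$, then $u=s$ on $\bd V$, and $u>s$ in $V$ by superharmonicity. But $u<s$ just outside $U$.
\end{proof}

Between consecutive critical values, and below the lowest one, the components of $\{u>s\}$ form finitely many smooth families $U(s)$. We call these families \emph{branches}. Below the lowest critical value there is only one, the \emph{last branch}, and it exhausts $\Omega$ as $s\to0$.

Level sets of $u$ have measure zero. Hence, as $s$ increases to a critical value $\bar s$, a branch decreases, up to a null set, to a disjoint union of $n\geq0$ components $U_1,\dots,U_n$ of $\{u>\bar s\}$. Each $U_j$ is the limit of a branch as $s$ decreases to $\bar s$. If $n\geq1$ we speak of a \emph{junction}, and we call these $n$ branches \emph{incoming} and the first one \emph{outgoing}. If $n=0$ we speak of a \emph{peak}.

\subsection{The Beltrami equation}

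\begin{lem}\label{beltrami}
Let $O\subset\Omega$ be a smooth closed disk and $\vartheta:\bd O\to\mathbb R/2\pi\mathbb Z$ an orientation preserving diffeomorphism. Let $(e_1,e_2)$ be a measurable, positive orthonormal frame on $O$, and let $D\geq1$ be bounded and measurable. Then the equation
\begin{equation}\label{belt}
\bd_{e_1}\Phi=-iD\,\bd_{e_2}\Phi
\end{equation}
has a solution $\Phi_0\in H^1(O;\mathbb C)$ whose trace has the form $e^{i\vartheta}+\sum_{k<0}\beta_ke^{ik\vartheta}$.
\end{lem}

\begin{proof}
Identify $O$ with the closed unit disk by an orientation preserving diffeomorphism that takes $\vartheta$ to the polar angle. Equation \eqref{belt} says that $\Phi$ is holomorphic for the conformal structure in which $(e_1/D,e_2)$ is orthonormal. It therefore reads $\Phi_{\bar\zeta}=\mu\Phi_\zeta$ with $\|\mu\|_\infty<1$. Extend $\mu$ by zero. By the measurable Riemann mapping theorem \cite[Chapter 5]{AIM}, there is a solution in $H^1_{\rm loc}(\mathbb C)$ which equals $\zeta+O(1/\zeta)$ at infinity. It is holomorphic for $|\zeta|>1$, so its trace on the unit circle has the required form.
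\end{proof}

\section{The one-dimensional problem along the level lines}\label{sec:radial}

On a branch $U=U(s)$ we define
$$
a=\frac{\Lambda}{2\pi}|U|,\qquad Y=\frac{\Lambda}{2\pi s}\int_Uu\,dv,\qquad \rho=Y-a>0.
$$
These quantities are additive at junctions: the limit on the outgoing branch is the sum of the limits on the incoming ones. At a peak $a\to0$ and $Y/a\to1$. On the last branch $Y\to+\infty$ as $s\to0$.

By the divergence theorem, $\int_{\bd U}|\nabla u|\,dl=2\pi\eps sY$. Thus
$$
d\vartheta=\frac{dl}{\omega},\qquad\text{where}\quad\omega=\frac{\eps sY}{|\nabla u|},
$$
defines a positively oriented angle $\vartheta\in\mathbb R/2\pi\mathbb Z$ on $\bd U$, up to a constant. We parametrize the branch by a variable $t$ such that
$$
\dot s=-\eps sY,
$$
where the dot denotes $d/dt$. The set $U$ grows with $t$. The coarea formula and the definition of $\omega$ give
\begin{equation}\label{coarea}
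dv=\omega^2\,d\vartheta\,dt,\qquad |\nabla\log u|=\frac{\eps Y}{\omega}.
\end{equation}
Finally, we set
$$
G=\frac{\Lambda}{2\pi}\int_0^{2\pi}\omega^2\,d\vartheta>0,\qquad I(a)=2a-\frac{a^2}{\Lambda}.
$$

\begin{lem}\label{ode}
Along every branch,
\begin{equation}\label{system}
\dot a=G,\qquad \dot Y=G+\eps Y^2,\qquad \dot\rho=\eps Y^2,\qquad G\geq\frac{\Lambda}{4\pi^2}|\bd U|^2\geq I(a).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{coarea}, $\dot a=G$ and $\frac{d}{dt}(sY)=sG$. This gives the three identities. Since $|\bd U|=\int\omega\,d\vartheta$, the inequalities follow from Cauchy--Schwarz and \eqref{bol}.
\end{proof}

To motivate the next definition, suppose that $(t,\vartheta)$ were conformal coordinates. The Euler--Lagrange equation for test functions $f(t)e^{i\vartheta}$, with eigenvalue $\Lambda$, would be $-\ddot f+f=Gf$. Up to normalization, this is the radial problem of \cite{PS}. The function $y=\dot f/f$ would satisfy $\dot y=1-y^2-G$, and $D=y+Y$ would satisfy
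\begin{equation}\label{riccati}
\dot D=1-(D-Y)^2+\eps Y^2.
\end{equation}

\begin{defn}\label{admissible}
An \emph{admissible weight} is a function $D\geq1$ on the branches, locally Lipschitz and with finite limits at the critical values, such that:
\begin{enumerate}[(D1)]
\item $2(D^2-1)\geq(1-\eps)Y^2$;
\item $\dot D\geq1-(D-Y)^2+\eps Y^2$ almost everywhere on each branch;
\item at each junction, the limit of $D$ on the outgoing branch is at least its limit on each incoming branch;
\item $\limsup_{s\to0}\big(D-(1-\eps)Y\big)<0$ on the last branch.
\end{enumerate}
\end{defn}

\subsection{The case of a spherical cap}\label{sub:cap}
On $B$ there is a single branch, with $\vartheta=\theta$, $\omega=\sin r$ and $dt=dr/\sin r$. We have
$$
a=\Lambda(1-\cos r),\qquad G=\Lambda\sin^2r=I(a),\qquad Y=-\kappa\sin r\,\frac{z'}{z}.
$$
We set
$$
y=\sin r\,\frac{w'}{w},\qquad D=y+Y,\qquad E=D-1-\frac Y2.
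$$
By \eqref{zw}, $\dot y=1-y^2-G$, so $D$ solves \eqref{riccati}. As $r$ runs through $(0,r_*)$, the quantity $\rho$ increases from $0$ to $+\infty$. We may therefore regard $a,Y,D,E$ as smooth functions of $\rho\in(0,\infty)$, which we denote by
$$
a_\star(\rho),\qquad Y_\star(\rho),\qquad D_\star(\rho),\qquad E_\star(\rho).
$$
At $\rho=0$ they have limits $0,0,1,0$ respectively.

\section{Proof of Theorems \ref{main} and \ref{surfaces}}\label{sec:main}

The proof rests on three statements. The first concerns only the cap, and holds for every radius $r_*\in(0,\pi)$.

\begin{thm}\label{thm:cap}
One has $\eps<1/2$. Moreover:
\begin{enumerate}[i)]
\item $a_\star$ is increasing and concave;
\item $0\leq E_\star(\rho)\leq\rho/2$ for all $\rho$;
\item $D_\star$ is non-decreasing, and $D_\star-(1-\eps)Y_\star\to0$ as $\rho\to\infty$.
\end{enumerate}
\end{thm}

The second uses the first to solve the one-dimensional problem on $\Omega$.

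\begin{thm}\label{thm:weight}
If $\Omega$ is not isometric to $B$, then an admissible weight exists.
\end{thm}

The third turns a weight into test functions.

\begin{thm}\label{thm:test}
If an admissible weight exists, then $\lambda_2(\Omega)<\Lambda$.
\end{thm}

Theorems \ref{thm:weight} and \ref{thm:test} prove Theorem \ref{surfaces} for analytic metrics, including the case of equality. In particular they prove \eqref{ppw} and its equality case.

Now let the metric be only smooth. By uniformization it can be written as $e^{2\varphi}|d\zeta|^2$ on the closed unit disk, with $\varphi$ smooth. Approximate $\varphi$ in $C^2$ by polynomials, and add small constants to keep the curvature at most $1$. The eigenvalues converge, and $\Lambda$ depends continuously on $\lambda$. Theorem \ref{surfaces} follows.

It remains to prove \eqref{ratio}. Let $B'$ be a cap larger than $B$, and multiply the metric of $B$ by $\lambda_1(B)/\lambda_1(B')>1$. The resulting surface has curvature less than $1$, the same first eigenvalue as $B'$, and the same ratio $\lambda_2/\lambda_1$ as $B$. By Theorem \ref{surfaces}, this ratio is less than that of $B'$. So the ratio of a cap is strictly increasing in the radius on $(0,\pi)$. (This monotonicity is announced in \cite{AB01}, and a similar scaling argument appears in \cite{BL}.) By the Faber--Krahn inequality $|B|\leq|\Omega^\star|$. Hence \eqref{ratio} and its equality case follow from \eqref{ppw}. \qed

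\section{Proof of Theorem \ref{thm:cap}}\label{sec:cap}

In this section all quantities refer to the cap. Put
$$
c=\cos r,\qquad N=\dot Y=G+\eps Y^2,\qquad p=G/N\in(0,1).
$$
Then $\eps Y^2=(1-p)N$, and
\begin{equation}\label{capode}
\dot c=-(1-c^2),\qquad \dot G=2cG,\qquad \dot N=2cG+2\eps YN,\qquad \dot p=2cp(1-p)-2\eps Yp.
\end{equation}
As $r\to0$, the functions $a,Y,G,N$ and $1-p$ are $O(r^2)$, and $y\to1$.

We use the following consequence of the variation of constants formula, in which $dt=dr/\sin r$:
\begin{equation}\label{P}
\text{if }\ \dot f=\alpha f+\beta,\quad \beta>0,\quad f(0^+)=0,\quad \alpha\leq Cr^2\text{ near }r=0,\ \text{ then }f>0.
\end{equation}

\subsection{First step: concavity of $a_\star$}
We have $da/d\rho=p/(1-p)>0$, so it suffices to show that $p$ decreases. By \eqref{capode},
$$
\dot p=-\frac{2\eps Yp}{N}\,W,\qquad\text{where}\quad W=N-cY.
$$
Clearly $W>0$ where $c\leq0$. Where $c>0$ we apply \eqref{P} to
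$$
\dot W=\eps YW+\big(cG+(1-c^2)Y+\eps YN\big).
$$
This proves i).

\subsection{Second step: the upper bound for $E$}
Let $y_0=1-a/2$ and $f=y_0-y$, so that $\rho-2E=2f$. Using $G=I(a)$ we find
$$
\dot f=\frac G2-1+y^2=-(y_0+y)f+\frac{\Lambda-2}{4\Lambda}a^2.
$$
Since $\Lambda>2$ and $y_0+y\to2$ as $r\to0$, \eqref{P} gives $f>0$. Thus $E<\rho/2$, and also $y<1$.

\subsection{Third step: the lower bound for $E$}

\begin{lem}\label{gamma}
The function $\Gamma=(2Y-G)/Y^2$ is positive and strictly decreasing.
\end{lem}

\begin{proof}
It is positive because $G<2a<2Y$. By \eqref{capode},
$$
\dot\Gamma=-\frac{2N}{Y^3}\,V,\qquad\text{where}\quad V=Y(1+cp)-G.
$$
Put $b=2c^2(1-p)-(1-c^2)$. Differentiating, and using $G=pN$ and $\eps Y^2=(1-p)N$, we get
$$
\dot V=N\big(1-cp-2cp(1-p)\big)+Ypb.
$$
Substituting $Y=(V+pN)/(1+cp)$ gives
$$
\dot V=\frac{pb}{1+cp}\,V+N\,\frac{(1-p)(1+p-2cp)}{1+cp}.
$$
The last term is positive, and $b=O(r^2)$. Hence $V>0$ by \eqref{P}.
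\end{proof}

From $y=(1-Y/2)+E$ and the equations for $y$ and $Y$ we obtain
$$
\dot E+\Big(y+1-\frac Y2\Big)E=\frac{Y^2}{2}\Big(\Gamma+\eps-\frac12\Big).
$$
An integrating factor is $M=w\,z^{\kappa/2}\tan(r/2)$, so
$$
\frac{d}{dt}(ME)=\frac{MY^2}{2}\Big(\Gamma+\eps-\frac12\Big).
$$
The product $ME$ tends to zero as $r\to0$. It also tends to zero as $r\to r_*$, where $E=O((r_*-r)^{-1})$ and $M=O((r_*-r)^{1+\kappa/2})$. Hence $\Gamma+\eps-\frac12$ changes sign. Since $\Gamma>0$, this forces $\eps<1/2$. Since $\Gamma$ is strictly decreasing, $ME$ first increases and then decreases. Therefore $E>0$, and ii) is proved.

\subsection{Fourth step: the function $D$}
By \eqref{zw}, $z''/z'=w''/w'=-\cot r_*$ at $r_*$. Taylor's formula then gives
$$
D-(1-\eps)Y=y+\eps Y=\sin r\Big(\frac{w'}{w}-\frac{z'}{z}\Big)\longrightarrow0\qquad\text{as }r\to r_*.
$$
In particular, $H=\dot D=1-y^2+\eps Y^2=(\eps(1-\eps)+o(1))Y^2$ is positive near $r_*$. Since $\dot y=H-N$, we also have
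$$
\frac{d}{dt}(w^2H)=2w^2(y+\eps Y)N.
$$
Wherever $H<0$ we have $y^2>1+\eps^2Y^2$. As $y<1$, this means $y+\eps Y<0$, so $w^2H$ is decreasing there. Thus, if $H$ were negative somewhere, it would remain negative up to $r_*$. This contradiction proves iii). \qed

\section{Proof of Theorem \ref{thm:weight}}\label{sec:weight}

We return to $\Omega$. On each branch we define the \emph{excess area}
$$
m=a-a_\star(\rho)=Y-Y_\star(\rho).
$$
The following lemma is a form of Chiti's comparison \cite{Ch}, applied to each component separately.

\begin{lem}\label{excess}
We have $m\geq0$ on every branch. At a junction, the outgoing value of $m$ is at least the sum of the incoming values. On the last branch $m$ has a limit $m_0$ as $s\to0$, and $m_0>0$ unless $\Omega$ is isometric to $B$.
\end{lem}

\begin{proof}
The function $a_\star$ is concave and vanishes at $0$, so it is subadditive. This gives the statement on junctions.

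Let $a_0=\Lambda|B|/2\pi<2\Lambda$. For $a<a_0$, let $\bar Y(a)$ be the value of $Y$ on the cap at the level where the first variable equals $a$. The inequality $m\geq0$ is automatic when $a\geq a_0$. When $a<a_0$ it is equivalent to $Y\leq\bar Y(a)$. In that range \eqref{system} gives $dY/da\leq1+\eps Y^2/I(a)$, with equality for $\bar Y$. Hence
$$
\frac{d}{da}(Y-\bar Y)\leq\frac{\eps(Y+\bar Y)}{I(a)}\,(Y-\bar Y).
$$
At a peak, $Y-\bar Y\to0$ and the coefficient stays bounded. By Gronwall's lemma, $m\geq0$ on a branch that starts at a peak, and on any branch that starts with $m\geq0$. Induction over the critical values, from the highest one, gives $m\geq0$ everywhere.

On the last branch $\rho\to\infty$, so $m\to m_0=\frac{\Lambda}{2\pi}(|\Omega|-|B|)\geq0$. Suppose that $m_0=0$. By Hopf's lemma, $G$ has a finite positive limit $G_0$ as $s\to0$, and
$$
\frac{d}{da}\frac1Y=-\frac1{Y^2}-\frac{\eps}{G}\longrightarrow-\frac{\eps}{G_0}.
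$$
Thus $\eps Y\sim G_0/(a_0-a)$, and likewise $\eps\bar Y\sim I(a_0)/(a_0-a)$. From $Y\leq\bar Y$ we get $G_0\leq I(a_0)$. By \eqref{system}, equality then holds in \eqref{bol} for $\Omega$. So $\Omega$ is isometric to a cap, which must be $B$.
\end{proof}

The weight will be $D=\max\{D_1,D_2\}$, where
\begin{equation}\label{D12}
D_1=D_\star(\rho)+\frac m2=1+\frac Y2+E_\star(\rho),\qquad D_2=\sqrt{1+\frac{1-\eps}{2}Y^2}.
\end{equation}

\begin{lem}\label{lemD1}
The function $D_1$ satisfies {\rm(D2)} on every branch.
\end{lem}

\begin{proof}
Fix a point of a branch and write $E=E_\star(\rho)$. By \eqref{system},
$$
\dot D_1=\frac12(G+\eps Y^2)+\eps Y^2E_\star'(\rho).
$$
Hence (D2) is equivalent to
\begin{equation}\label{need}
\eps E_\star'(\rho)-\frac\eps2\geq\frac1{Y^2}\Big[1-\Big(1+E-\frac Y2\Big)^2-\frac G2\Big].
\end{equation}
Keeping $\rho$ and $E$ fixed, define for $x>\rho$
$$
h(x)=\frac1{x^2}\Big[1-\Big(1+E-\frac x2\Big)^2-\frac12\max\{I(x-\rho),0\}\Big].
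$$
The right-hand side of \eqref{need} is at most $h(Y)$. On the cap \eqref{need} is an equality, so its left-hand side equals $h(Y_\star(\rho))$. By Lemma \ref{excess}, $Y\geq Y_\star(\rho)$. It is therefore enough to show that $h$ is non-increasing.

Put $\alpha=x-\rho$, and recall that $0\leq2E\leq\rho$ and $\Lambda>2$. If $0<\alpha<2\Lambda$, then
\begin{align*}
-x^3h'(x)&=(1+E)x-4E-2E^2-I(\alpha)+\frac x2I'(\alpha)\\
&=\Big(2+E-\frac\alpha\Lambda\Big)(\rho-2E)+\Big(1-\frac2\Lambda\Big)\alpha E\geq0.
\end{align*}
If $\alpha>2\Lambda$, then $x>2E+4$, and
$$
-x^3h'(x)=(1+E)x-4E-2E^2>4+2E>0.
$$
Since $h$ is continuous, the proof is complete.
\end{proof}

\begin{lem}\label{lemD2}
The function $D_2$ satisfies {\rm(D2)} wherever $D_2>D_1$.
\end{lem}

\begin{proof}
At such a point $D_2>1+Y/2$, because $E_\star\geq0$. Squaring gives $Y>4/(1-2\eps)$. Hence $d=D_2/Y$, which is a decreasing function of $Y$, satisfies $0<d<d_0=(3-2\eps)/4$. Since $\dot Y\geq\eps Y^2$, we have
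$$
\dot D_2\geq\frac{\eps(1-\eps)}{2d}Y^2,\qquad\text{while}\qquad 1-(D_2-Y)^2+\eps Y^2=\Big(2d-\frac32(1-\eps)\Big)Y^2.
$$
So it suffices to check that
$$
4d^2-3(1-\eps)d-\eps(1-\eps)\leq0.
$$
The left-hand side is convex in $d$. It is negative at $d=0$, and at $d_0$ it equals $-\eps(1-2\eps)/4<0$.
\end{proof}

We can now check that $D=\max\{D_1,D_2\}$ is admissible. It is locally Lipschitz, and it has finite limits at the critical values because it is a continuous function of $a$ and $\rho$. Condition (D1) holds because $D\geq D_2$, and (D2) follows from Lemmas \ref{lemD1} and \ref{lemD2}.

At a junction, the outgoing values of $\rho$, $m$ and $Y$ are at least the incoming ones. Since $D_\star$ is non-decreasing, (D3) follows from \eqref{D12}.

Finally, let $s\to0$. By Theorem \ref{thm:cap} and Lemma \ref{excess},
$$
D_1-(1-\eps)Y=\big(D_\star-(1-\eps)Y_\star\big)(\rho)-\Big(\frac12-\eps\Big)m\longrightarrow-\Big(\frac12-\eps\Big)m_0<0.
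$$
Also $D_2-(1-\eps)Y\to-\infty$, because $\sqrt{(1-\eps)/2}<1-\eps$. This gives (D4). \qed

\section{Proof of Theorem \ref{thm:test}}\label{sec:test}

Let $D$ be an admissible weight. We look for a two-dimensional complex subspace of $H^1_0(\Omega)$ on which the form
$$
Q(v)=\int_\Omega\big(|\nabla v|^2-\Lambda|v|^2\big)\,dv
$$
is negative definite. The min-max principle will then give $\lambda_2(\Omega)<\Lambda$.

We use the following identity. Let $v=u^\beta\Phi$ on a smooth subdomain $O$ with outer normal $\nu$. Expanding $|\nabla v|^2$ and integrating the cross term by parts gives
\begin{multline}\label{ground}
\int_O\big(|\nabla v|^2-\beta\lambda|v|^2\big)=\int_Ou^{2\beta}\Big(|\nabla\Phi|^2-\beta(\beta-1)|\nabla\log u|^2|\Phi|^2\Big)\\
+\beta\int_{\bd O}u^{2\beta-1}\,\bd_\nu u\,|\Phi|^2\,dl.
\end{multline}

\subsection{First step: the test functions in the interior}
Fix $s_0>0$ below the lowest critical value, and let $\Omega_0=\{u>s_0\}$. We write $D_0$ and $Y_0$ for the values of $D$ and $Y$ at the level $s_0$.

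Almost every point of $\Omega_0$ lies on the boundary of exactly one member $U$ of a branch. In this way $D$ becomes a bounded measurable function on $\Omega_0$. Let $e_1=-\nabla u/|\nabla u|$, and let $e_2$ be its rotation by $\pi/2$, which is the positive unit tangent of $\bd U$.

Apply Lemma \ref{beltrami} on $\overline{\Omega}_0$, with the angle $\vartheta$ of Section \ref{sec:radial}. We consider
$$
v=u^\kappa\Phi\quad\text{on }\Omega_0,\qquad \Phi\in\operatorname{span}_{\mathbb C}\{1,\Phi_0\}.
$$
Every such $\Phi$ solves \eqref{belt}. The trace of $v$ on $\bd\Omega_0$ has the form
$$
\sum_{k\leq1}b_ke^{ik\vartheta},\qquad\text{with }(b_0,b_1)\neq(0,0)\text{ if }\Phi\neq0.
$$

\subsection{Second step: the estimate in the interior}

\begin{lem}\label{interior}
One has
$$
\int_{\Omega_0}\big(|\nabla v|^2-\Lambda|v|^2\big)\leq2\pi\sum_{k\leq1}(kD_0-Y_0)|b_k|^2.
$$
\end{lem}

\begin{proof}
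By \eqref{ground} with $\beta=\kappa$, and by \eqref{coarea}, the left-hand side equals $\mathcal J-2\pi Y_0\sum|b_k|^2$, where
$$
\mathcal J=\int_{\Omega_0}u^{2\kappa}\Big(|\nabla\Phi|^2-\kappa(\kappa-1)|\nabla\log u|^2|\Phi|^2\Big).
$$
We must show that $\mathcal J\leq2\pi D_0\sum k|b_k|^2$.

On a branch, write $\Phi|_{\bd U}=\sum_{k\in\mathbb Z}c_ke^{ik\vartheta}$. By \eqref{belt},
$$
|\nabla\Phi|^2=(1+D^2)|\bd_{e_2}\Phi|^2,\qquad \operatorname{Jac}\Phi=D\,|\bd_{e_2}\Phi|^2\geq0,
$$
and $\bd_{e_2}\Phi=\omega^{-1}\bd_\vartheta\Phi$. Put
$$
S=(1-\eps)Y^2,\qquad \Theta=D^2-1.
$$
Since $\kappa(\kappa-1)\eps^2Y^2=S$, formula \eqref{coarea} shows that the branch contributes $2\pi\int j\,dt$ to $\mathcal J$, where
$$
j=s^{2\kappa}\sum_k\big((1+D^2)k^2-S\big)|c_k|^2.
$$
Next define
$$
\mathcal A=\frac1\pi\int_U\operatorname{Jac}\Phi\,dv=\sum_kk|c_k|^2\geq0.
$$
The second expression is Stokes' formula, which extends to $H^1$ by density. By \eqref{coarea}, $\mathcal A$ is absolutely continuous along the branch, and $\dot{\mathcal A}=2D\sum k^2|c_k|^2$ almost everywhere.

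Let $Z=s^{2\kappa}D\mathcal A$. We have $\frac{d}{dt}s^{2\kappa}=-2Ys^{2\kappa}$, and (D2) can be written as $\dot D-2YD\geq-(\Theta+S)$. Since $\mathcal A\geq0$, it follows that
\begin{align*}
\dot Z-j&=s^{2\kappa}\Big((\dot D-2YD)\mathcal A+\sum_k(\Theta k^2+S)|c_k|^2\Big)\\
&\geq s^{2\kappa}\sum_k(k-1)(\Theta k-S)|c_k|^2.
\end{align*}
By (D1), $0\leq S\leq2\Theta$. Hence $(k-1)(\Theta k-S)\geq0$ for every \emph{integer} $k$, and so $\dot Z\geq j$.

At a peak, $Z\to0$. At a junction $\mathcal A$ is additive, so by (D3) the outgoing value of $Z$ is at least the sum of the incoming values. We integrate $\dot Z\geq j$ along all the branches down to the level $s_0$, and add. Since $b_k=s_0^\kappa c_k$ at that level, we obtain
$$
\mathcal J\leq2\pi Z|_{s=s_0}=2\pi D_0\sum_kk|b_k|^2.\qedhere
$$
\end{proof}

\subsection{Third step: extension to the boundary}
Choose the origin of $\vartheta$ on the last branch along a gradient line of $u$. By Hopf's lemma, $(s,\vartheta)$ with $s=u$ are then smooth coordinates on a fixed closed collar of $\bd\Omega$. For small $s_0$, we extend $v$ to $\Omega\setminus\Omega_0$ by
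$$
v=\frac{u}{s_0}\,\Psi,\qquad \Psi=b_1e^{i\vartheta}+\sum_{k\leq0}b_k\,e^{-|k|(s_0-s)}e^{ik\vartheta}.
$$
Then $v\in H^1_0(\Omega)$, and $v$ depends linearly on $\Phi$. Computing in these coordinates, we find
$$
\int_{\Omega\setminus\Omega_0}|\nabla\Psi|^2\leq2\pi C\Big(s_0|b_1|^2+\sum_{k<0}|k||b_k|^2\Big),
$$
with $C$ independent of $s_0$. We apply \eqref{ground} with $\beta=1$, and use $u\leq s_0$ and $\Lambda>\lambda$. This gives
$$
\int_{\Omega\setminus\Omega_0}\big(|\nabla v|^2-\Lambda|v|^2\big)\leq\int_{\Omega\setminus\Omega_0}|\nabla\Psi|^2+2\pi\eps Y_0\sum_{k\leq1}|b_k|^2.
$$
Adding the estimate of Lemma \ref{interior}, we arrive at
$$
\frac{Q(v)}{2\pi}\leq\big(D_0-(1-\eps)Y_0+Cs_0\big)|b_1|^2-\sum_{k\leq0}\big((D_0-C)|k|+(1-\eps)Y_0\big)|b_k|^2.
$$
For small $s_0$, the coefficient of $|b_1|^2$ is negative by (D4). Moreover $D_0>C$ by (D1), since $Y_0\to\infty$. Hence $Q(v)<0$ for every $\Phi\neq0$. \qed

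\section{Proof of Theorem \ref{counter}}\label{sec:counter}

We split the double eigenvalue of $B$ by deforming the boundary, and then raise the lower of the two eigenvalues with a small hole. The expansions for the hole are of a classical type \cite{Oz}. We prove the one-sided versions that we need, since they must be uniform in the deformation.

\subsection{The choice of the hole}
Normalize $z$ and $w$ so that $z$ and $\sqrt2\,w\cos\theta$ have unit norm in $L^2(B)$. The quotient $q=w/z$ is smooth and positive on $(0,r_*]$. By \eqref{zw},
$$
q''+\Big(\cot r+\frac{2z'}{z}\Big)q'=\Big(\frac1{\sin^2r}-(\Lambda-\lambda)\Big)q.
$$
Letting $r\to r_*$ we find $q'(r_*)=0$ and
$$
3q''(r_*)=\Big(\frac1{\sin^2r_*}-(\Lambda-\lambda)\Big)q(r_*)>0.
$$
So we can fix $r_1\in(0,r_*)$ with $q(r_1)>q(r_*)$. Let $x_1$ be the point with coordinates $(r_1,0)$, and write $z_1=z(r_1)$, $w_1=w(r_1)$.

The domain $B^\tau=\{r<r_*+\tau\cos2\theta\}$ is symmetric under $\theta\mapsto-\theta$. Let $\mu_1<\mu_2\leq\mu_3\leq\cdots$ be its even eigenvalues, with real orthonormal eigenfunctions $\phi_j$, and let $\mu_{\rm odd}$ be its first odd eigenvalue. At $\tau=0$ we have $\mu_1=\lambda$ and $\mu_2=\mu_{\rm odd}=\Lambda<\mu_3$. Each of $\mu_1,\mu_2,\mu_{\rm odd}$ is simple in its symmetry class, so Hadamard's formula gives
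$$
\mu_1=\lambda+o(\tau),\qquad \mu_2=\Lambda-b\tau+o(\tau),\qquad \mu_{\rm odd}=\Lambda+b\tau+o(\tau),
$$
where $b=\pi\sin r_*\,w'(r_*)^2>0$. Up to sign, $\phi_1\to z$ and $\phi_2\to\sqrt2\,w\cos\theta$ locally uniformly as $\tau\to0$.

Let $K_\delta$ be the closed geodesic disk of center $x_1$ and radius $\delta$. We set
$$
\eta=\frac{2\pi}{|\log\delta|},\qquad \tau=\frac{\eta w_1^2}{b},\qquad \Omega_\delta=B^\tau\setminus K_\delta.
$$

\subsection{The first eigenvalue}
Let $\chi$ be equal to $0$ on $K_\delta$, equal to $1$ outside $K_\eta$, and affine in $\log\operatorname{dist}(\cdot,x_1)$ in between. Then $\int|\nabla\chi|^2=\eta+o(\eta)$. Using the test function $\chi\phi_1$ we get
$$
\mu_1\leq\lambda_1(\Omega_\delta)\leq\mu_1+\frac{\int\phi_1^2|\nabla\chi|^2}{\int\phi_1^2\chi^2}=\lambda+\eta z_1^2+o(\eta).
$$
Along the family of caps, Hadamard's formula gives $d\lambda_2/d\lambda_1=w'(r_*)^2/z'(r_*)^2=q(r_*)^2$ at $B$. Therefore
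\begin{equation}\label{upper}
\lambda_2(B_\delta)\leq\Lambda+\eta z_1^2q(r_*)^2+o(\eta).
\end{equation}

\subsection{The second eigenvalue}
We claim that
\begin{equation}\label{lower}
\lambda_2(\Omega_\delta)\geq\Lambda+\eta w_1^2+o(\eta).
\end{equation}
The odd eigenvalues of $\Omega_\delta$ are at least $\mu_{\rm odd}$, so they satisfy this bound. It remains to consider the second even eigenvalue.

Let $\ell(f)$ be the mean of $f$ over $\bd K_\delta$, and let $\ell_j=\ell(\phi_j)$. The Green potential in $B^\tau$ of the measure $\ell$ is the even function $\psi=\sum_j\ell_j\phi_j/\mu_j$. The Green function of $B^\tau$ lies between those of two fixed caps. Thus, for a pole near $x_1$, it equals $-\frac1{2\pi}\log\operatorname{dist}+O(1)$, uniformly in $\tau$. Hence
$$
\sum_j\frac{\ell_j^2}{\mu_j}=\ell(\psi)=\frac1\eta+O(1),\qquad \sum_j\frac{\ell_j^2}{\mu_j^2}=\int\psi^2=O(1).
$$
Since $\mu_3$ stays away from $\Lambda$, there is a constant $C$ such that, for all small $\delta$ and all $\mu$ in a fixed neighbourhood of $\Lambda$,
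$$
\sum_{j\geq3}\frac{\ell_j^2}{\mu_j-\mu}=\sum_{j\geq3}\frac{\ell_j^2}{\mu_j}+\mu\sum_{j\geq3}\frac{\ell_j^2}{\mu_j(\mu_j-\mu)}\leq\frac1\eta+C.
$$
We take $\mu=\mu_2+\ell_2^2/(\eta^{-1}+C)$. As $\ell_2^2\to2w_1^2$, we have $\mu=\Lambda+\eta w_1^2+o(\eta)$.

Let $f\in H^1_0(\Omega_\delta)$ be real, even and orthogonal to $\phi_1$. Extend it by zero and write $f=\sum_{j\geq2}f_j\phi_j$. Since $\ell(f)=0$, the Cauchy--Schwarz inequality gives
$$
\ell_2^2f_2^2=\Big(\sum_{j\geq3}\ell_jf_j\Big)^2\leq\Big(\frac1\eta+C\Big)\sum_{j\geq3}(\mu_j-\mu)f_j^2.
$$
By the choice of $\mu$, this says that $\int(|\nabla f|^2-\mu f^2)\geq0$. So the second even eigenvalue of $\Omega_\delta$ is at least $\mu$, which proves \eqref{lower}.

Subtracting \eqref{upper} from \eqref{lower}, we conclude that
$$
\lambda_2(\Omega_\delta)-\lambda_2(B_\delta)\geq\eta z_1^2\big(q(r_1)^2-q(r_*)^2\big)+o(\eta).
$$
The coefficient of $\eta$ is positive by the choice of $r_1$, and the theorem follows. \qed

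\end{document}
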